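\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{rem}[teor]{Remark}
\newtheorem{defi}{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ht}{\mathcal{H}_{\mathbf{t}}}
\newcommand{\limH}{\varinjlim\nolimits_{\Ht}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

\title{Grothendieck hearts of torsion pairs:\\ a short proof of the Parra--Saor\'in theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\bf Parra and Saor\'in proved that three conditions on a torsion pair in a Grothendieck category are equivalent: its Happel--Reiten--Smal\o{} heart is a Grothendieck category, that heart is AB5, and the torsionfree class is closed under direct limits. We give a short, self-contained proof, which includes their cohomological criteria. Exactness of direct limits is settled by intersecting two subobjects of the cohomology of one cone. Generators are obtained by truncating small subcomplexes.}
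\end{abstract}

{\bf Mathematics Subject Classification:} 18E10, 18E40, 18G80.

\section{Introduction}

The heart of a t-structure, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, is always an abelian category, but its direct limits can be hard to describe. A basic test case comes from the work of Happel, Reiten and Smal\o{} \cite{HRS}. A torsion pair $\mathbf{t}=(\T,\F)$ in a Grothendieck category $\G$ determines a t-structure in $\D(\G)$, and one wants to know when its heart $\Ht$ is again a Grothendieck category.

Colpi, Gregorio and Mantese \cite{CGM} studied this for faithful torsion pairs of modules, and Parra and Saor\'in found the general answer. By \cite[Theorem 4.8]{PS}, the heart is Grothendieck exactly when it is AB5, or equivalently when $H^{-1}:\Ht\to\G$ preserves direct limits, and then $\F$ is closed under direct limits. The converse of the last implication was proved for three classes of torsion pairs in \cite[Theorem 4.9]{PS}. It was proved in general in \cite[Theorem 1.2]{PSa}, by a transfinite lifting of direct systems to complexes.

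Several parts of the theorem have since received other proofs. The necessity of the condition on $\F$ was reproved with pure-injective objects in \cite[Theorem 4.18]{PSs} and with Yoneda extensions in \cite{AP}. Its sufficiency falls within the theory of t-structures on derivators of \cite{SSV}. The most economical route to the whole statement that we know of has two parts. First, Angeleri H\"ugel, Laking, \v{S}\v{t}ov\'i\v{c}ek and Vit\'oria \cite[Theorem 4.3]{ALSV} show that $\Ht$ is AB5 precisely when $\F$ is closed under direct limits. They use the bar complex of a direct system, treating the torsion and torsionfree parts of the system separately. Second, a generator is supplied by \cite[Proposition 4.7]{PS}. That proposition rests on three auxiliary lemmas, a count of Yoneda $2$-extensions and several successive reductions.

This note proves the whole statement (theorem \ref{teor.main}) from the following three steps.

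\begin{enumerate}
\item (Lemma \ref{lem.cross}) For any morphism $f$ in $\Ht$, the failure of $H^{-1}$ to preserve the cokernel of $f$ equals the failure of $H^0$ to preserve its kernel.
\item (Proposition \ref{prop.limits}) Applied to the standard presentation of a direct limit, this shows that $H^{-1}(\limH M_i)$ is always the torsionfree quotient of $\varinjlim H^{-1}(M_i)$, and that there is no torsion to remove if $\Ht$ is AB5.
\item (Proposition \ref{prop.generator}) If $\F$ is closed under direct limits, each two-term complex in $\Ht$ is the direct limit of the truncations of its small subcomplexes.
\end{enumerate}

Step 2 is a single computation which serves both directions of the theorem and all the cohomological criteria. It needs neither the bar complex nor a decomposition of the system. Step 3, where the saving is largest, replaces \cite[Lemmas 4.4--4.6 and Proposition 4.7]{PS} by one short argument. Only basic facts about Grothendieck categories, derived categories and hearts are assumed.

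Some ingredients are borrowed. The two subobjects in lemma \ref{lem.cross} occur in the proofs of \cite[Proposition 4.2 and Theorem 4.9]{PS}. The surjectivity in proposition \ref{prop.limits} and the case $M_i\in\F[1]$ of its first assertion are in \cite[Proposition 4.2]{PS}, the former going back to \cite[Corollary 3.6]{CGM}. The morphism $s_k$ in our proof is one component of the usual contraction of the bar complex (cf.\ \cite[Section 4]{ALSV}). The five lemma argument in theorem \ref{teor.main} is that of \cite[Theorem 3.7]{CGM} and \cite[Proposition 3.4]{PS}. Generators of other hearts were obtained from small subcomplexes in \cite[Section 3.2]{PSn}, over commutative Noetherian rings, and by accessibility arguments in \cite[Theorem C]{SSV}.

Section 2 lists the facts that we assume. Section 3 contains steps 1 and 2, and section 4 contains step 3 and the theorem.

\section{Preliminaries and terminology}

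An abelian category is \emph{AB5} if it has coproducts and exact direct limits, and \emph{Grothendieck} if it also has a set of generators. We fix a Grothendieck category $\G$, a generator $G$ of $\G$ and a \emph{torsion pair} $\mathbf{t}=(\T,\F)$ in $\G$. Thus $\mathrm{Hom}_\G(\T,\F)=0$, and each object $X$ has a subobject $t(X)\in\T$ with $X/t(X)\in\F$. This subobject is unique and functorial in $X$. The class $\T$ is closed under quotients and coproducts. The class $\F$ is closed under subobjects and products, hence also under coproducts, since in $\G$ a coproduct embeds in the corresponding product. See \cite{S} for these facts.

The \emph{heart of $\mathbf{t}$} is the full subcategory
\[
\Ht=\{M\in\D(\G):\ H^{-1}(M)\in\F,\ H^0(M)\in\T,\ H^n(M)=0\text{ for }n\neq-1,0\}.
\]
Each of its objects is isomorphic to a complex concentrated in degrees $-1,0$, and a morphism in it is invertible as soon as its images under $H^{-1}$ and $H^0$ are. It is the heart of a t-structure \cite[Chapter I, Section 2]{HRS}, so it is abelian and has the following properties \cite[Sections 1.1--1.3]{BBD}.

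\begin{enumerate}
\item[(H1)] A short exact sequence $0\to X\to Y\to W\to0$ in $\Ht$ extends, uniquely and naturally, to a triangle. Hence it yields a natural long exact cohomology sequence in $\G$. In particular, $H^0:\Ht\to\G$ is right exact.
\item[(H2)] Let $f:A\to B$ be a morphism in $\Ht$, completed to a triangle
\[
A\xrightarrow{f}B\xrightarrow{q}Z\xrightarrow{w}A[1].
\]
Then there is a triangle $N[1]\xrightarrow{a}Z\xrightarrow{b}L\xrightarrow{+}$, with $N,L\in\Ht$, such that $(wa)[-1]:N\to A$ is a kernel of $f$ and $bq:B\to L$ is a cokernel of $f$.
\end{enumerate}

Since coproducts are exact in $\G$, they exist in $\D(\G)$ and are computed termwise \cite[Section 1]{BN}. Together with (H1), this gives:

\begin{enumerate}
\item[(H3)] $\Ht$ is closed under coproducts in $\D(\G)$, and so it is cocomplete. The functor $H^{-1}:\Ht\to\G$ preserves coproducts, and $H^0:\Ht\to\G$ preserves all colimits.
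\end{enumerate}

We write $\varinjlim$ for direct limits in $\G$ and $\limH$ for those in $\Ht$. Kernels and cokernels of morphisms of $\Ht$ are taken in $\Ht$.

\begin{defi}
Let $(M_i)_{i\in I}$ be a direct system with transition morphisms $u_{ij}:M_i\to M_j$, and put $M_{ij}=M_i$ for $i\leq j$. As in \cite{PS}, its \emph{colimit-defining morphism} is
\[
f:\coprod_{i\leq j}M_{ij}\longrightarrow\coprod_{i\in I}M_i,\qquad f\lambda_{ij}=\lambda_i-\lambda_ju_{ij},
\]
where the $\lambda$'s are the coproduct injections. Its cokernel is the direct limit of the system.
\end{defi}

\section{Kernels and direct limits in the heart}

A morphism $f$ of $\Ht$ has two canonical comparison morphisms, both natural in $f$:
\[
\varphi_f:\Coker H^{-1}(f)\longrightarrow H^{-1}(\Coker f),\qquad
\psi_f:H^0(\Ker f)\longrightarrow\Ker H^0(f).
\]

\begin{lemma}\label{lem.cross}
Let $f$ be a morphism in $\Ht$, with cone $Z$. Then
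\[
\Ker\varphi_f\cong\Ker\psi_f\qquad\text{and}\qquad\Coker\varphi_f\cong\Coker\psi_f.
\]
Moreover, up to an isomorphism of its target, $\varphi_f$ is the composition
\[
\Coker H^{-1}(f)\longrightarrow H^{-1}(Z)\longrightarrow H^{-1}(Z)/t(H^{-1}(Z)).
\]
\end{lemma}

\begin{proof}
Put $E=H^{-1}(Z)$, $C=\Coker H^{-1}(f)$ and $T=H^0(\Ker f)$. The two triangles in (H2) give exact sequences
\[
0\to C\to E\to\Ker H^0(f)\to0,\qquad 0\to T\to E\to H^{-1}(\Coker f)\to0,
\]
the second because $H^{-2}(\Coker f)=0=H^1(\Ker f)$. By the description of the kernel and the cokernel in (H2), they identify $\varphi_f$ with the natural morphism $C\to E/T$, and $\psi_f$ with the natural morphism $T\to E/C$. Both of these have kernel $C\cap T$ and cokernel $E/(C+T)$. Finally, $T=t(E)$ because $T\in\T$ and $E/T\in\F$.
\end{proof}

Now let $f$ be the colimit-defining morphism of a direct system $(M_i)_{i\in I}$ in $\Ht$. Since $H^{-1}$ preserves coproducts, $H^{-1}(f)$ is the colimit-defining morphism of $(H^{-1}(M_i))_{i\in I}$. So in this case $\varphi_f$ is the canonical morphism
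\[
\varphi:\varinjlim H^{-1}(M_i)\longrightarrow H^{-1}(\limH M_i).
\]
The lemma lets us study it through $H^0$, which already preserves direct limits.

\begin{prop}\label{prop.limits}
For every direct system $(M_i)_{i\in I}$ in $\Ht$:
\begin{enumerate}
\item $\varphi$ is an epimorphism with kernel $t(\varinjlim H^{-1}(M_i))$.
\item If $\Ht$ is AB5, then $\varphi$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
For $k\in I$, let $f_k:\coprod_{i\leq j\leq k}M_{ij}\to\coprod_{i\leq k}M_i$ be the restriction of $f$. As $k$ varies, the index sets of these coproducts form directed families which exhaust those of $f$. Hence $f=\limH f_k$, and $H^0(f)=\varinjlim H^0(f_k)$ by (H3).

Define $s_k$, in the direction opposite to $f_k$, by $s_k\lambda_i=\lambda_{ik}$. For $i\leq j\leq k$ we have
\[
f_ks_kf_k\lambda_{ij}=(\lambda_i-\lambda_ku_{ik})-(\lambda_j-\lambda_ku_{jk})u_{ij}=\lambda_i-\lambda_ju_{ij},
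\]
so that $f_ks_kf_k=f_k$. This identity implies that $1-s_kf_k$ is an idempotent with image $\Ker f_k$. The additive functor $H^0$ preserves the identity and preserves images of idempotents. Therefore $\psi_{f_k}$ is an isomorphism.

Consider the canonical morphisms
\[
\varinjlim H^0(\Ker f_k)\xrightarrow{\ \sigma\ }H^0(\Ker f)\xrightarrow{\ \psi_f\ }\Ker H^0(f)=\varinjlim\Ker H^0(f_k),
\]
where the equality holds because $\G$ is AB5. Their composition is the isomorphism $\varinjlim\psi_{f_k}$.

1) It follows that $\psi_f$ is a split epimorphism. Its kernel is a direct summand of $H^0(\Ker f)$, and so lies in $\T$. By lemma \ref{lem.cross}, $\varphi$ is also an epimorphism with kernel in $\T$. Since its target is in $\F$, that kernel is $t(\varinjlim H^{-1}(M_i))$.

2) If $\Ht$ is AB5, then $\Ker f=\limH\Ker f_k$, so $\sigma$ is an isomorphism by (H3). Then $\psi_f$ is an isomorphism and, by lemma \ref{lem.cross}, so is $\varphi$.
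\end{proof}

\section{Which torsion pairs have a Grothendieck heart?}

Call an object of $\G$ \emph{small} if it is isomorphic to a subquotient of $G^n$ for some $n\in\mathbb{N}$. Subobjects, quotients and finite direct sums of small objects are small. Call a complex \emph{small} if it is concentrated in degrees $-1,0$ and both its terms are small. Each object of $\G$ has only a set of subobjects \cite[Proposition IV.6.6]{S}, so the small complexes form a set up to isomorphism.

\begin{prop}\label{prop.generator}
If $\F$ is closed under direct limits in $\G$, then the small complexes which belong to $\Ht$ give a set of generators of $\Ht$.
\end{prop}

\begin{proof}
Let $M=(M^{-1}\xrightarrow{d}M^0)$ be an object of $\Ht$. Its small subcomplexes $X$ are closed under finite sums, so they form a directed set. Their union is $M$, because $G$ is a generator and any two morphisms $\alpha:G\to M^{-1}$ and $\beta:G\to M^0$ land in the small subcomplex $\Img\alpha\to\Img(d\alpha)+\Img\beta$. As $\G$ is AB5, we get $\varinjlim H^n(X)=H^n(M)$ for all $n$.

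Let $X'\subseteq X$ be the subcomplex obtained on replacing $X^0$ by the preimage of $t(H^0(X))$ in $X^0$. Then $X'$ is small, and it belongs to $\Ht$ since
\[
H^{-1}(X')=H^{-1}(X)\subseteq H^{-1}(M),\qquad H^0(X')=t(H^0(X)).
\]
By functoriality of $t$, $X\subseteq Y$ implies $X'\subseteq Y'$. So the inclusions induce a morphism $g:\limH X'\to M$.

We have $\varinjlim H^{-1}(X')=H^{-1}(M)$, and there is an exact sequence
\[
0\to\varinjlim H^0(X')\to H^0(M)\to\varinjlim\frac{H^0(X)}{t(H^0(X))}\to0.
\]
Its last term lies in $\F$ by hypothesis and in $\T$ as a quotient of $H^0(M)$, so it is zero. Moreover, $H^0$ and $H^{-1}$ both preserve direct limits, by (H3), proposition \ref{prop.limits}(1) and the hypothesis. Hence $H^0(g)$ and $H^{-1}(g)$ are isomorphisms, and so is $g$. In particular, $M$ is a quotient in $\Ht$ of the coproduct of the $X'$.
\end{proof}

\begin{teor}[Parra--Saor\'in]\label{teor.main}
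For a torsion pair $\mathbf{t}=(\T,\F)$ in a Grothendieck category $\G$, the following are equivalent:
\begin{enumerate}
\item[0.] $\Ht$ is a Grothendieck category.
\item[1.] $\Ht$ is AB5.
\item[2.] For every direct system $(M_i)_{i\in I}$ in $\Ht$, with $Z$ the cone of its colimit-defining morphism, the composition
\[
\varinjlim H^{-1}(M_i)\longrightarrow H^{-1}(Z)\longrightarrow H^{-1}(Z)/t(H^{-1}(Z))
\]
is a monomorphism.
\item[3.] For every direct system $(M_i)_{i\in I}$ in $\Ht$, the morphism $\varphi:\varinjlim H^{-1}(M_i)\to H^{-1}(\limH M_i)$ is a monomorphism.
\item[4.] The functors $H^n:\Ht\to\G$, $n\in\mathbb{Z}$, preserve direct limits.
\item[5.] $\F$ is closed under direct limits in $\G$.
\end{enumerate}
\end{teor}

\begin{proof}
$2)\Longleftrightarrow3)$ is the last statement of lemma \ref{lem.cross}.

$3)\Longleftrightarrow4)$ By proposition \ref{prop.limits}(1), $\varphi$ is always an epimorphism. The functor $H^0$ always preserves direct limits, and $H^n$ vanishes on $\Ht$ for $n\neq-1,0$.

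$3)\Longleftrightarrow5)$ By proposition \ref{prop.limits}(1), $\varphi$ is a monomorphism exactly when $\varinjlim H^{-1}(M_i)\in\F$. The system $(H^{-1}(M_i))$ lies in $\F$, and every direct system $(F_i)$ in $\F$ arises in this way, from $M_i=F_i[1]$.

$1)\Longrightarrow3)$ follows from proposition \ref{prop.limits}(2).

$4)\Longrightarrow1)$ Let $0\to X_i\to Y_i\to W_i\to0$ be a direct system of exact sequences in $\Ht$. Since colimits are right exact, it maps compatibly to an exact sequence
\[
0\to K\to\limH Y_i\to\limH W_i\to0.
\]
By (H1), the direct limit of the cohomology sequences of the system maps to the cohomology sequence of this last one. Both sequences are exact, since $\G$ is AB5, and by assertion 4 the comparison is an isomorphism at all the $Y$- and $W$-terms. The five lemma shows that $H^n(\limH X_i)=\varinjlim H^n(X_i)\to H^n(K)$ is an isomorphism for all $n$. Hence $\limH X_i\to K$ is an isomorphism, and direct limits are exact in $\Ht$.

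Thus assertions 1--5 are equivalent. Assertion 0 implies assertion 1 by definition, and assertions 1 and 5 together imply assertion 0 by proposition \ref{prop.generator}.
\end{proof}

\begin{rem}
The equivalence of assertions 0--4, together with the fact that they imply assertion 5, is \cite[Theorem 4.8]{PS}. The equivalence of assertions 0 and 5 is \cite[Theorem 1.2]{PSa}. It contains \cite[Theorem 4.9 and Corollary 4.10]{PS}, where additional hypotheses are placed on $\mathbf{t}$.
\end{rem}

\end{document}
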